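# Logarithmic power threshold of interface solitons in quadratic photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the power threshold of two-color solitons at a weak interface between two quadratic photonic lattices. Suppose that the lattices differ by a small amount δ, and that the second harmonic lies in its semi-infinite gap when the fundamental wave is at its band edge. We prove that the threshold equals (C+o(1))/ln(1/|δ|), with an explicit constant C. The law holds both in the discrete model and in the continuous model with a periodic potential. Below the threshold there is no interface soliton of any shape in the semi-infinite gap, while just above it there are nonlinearly stable ones. We also prove that the threshold is positive at finite jumps, apart from resonant cases.

## I. INTRODUCTION

Nonlinearity can trap light at the boundary of a waveguide array that has no linear surface state, provided the beam carries enough power. Such discrete surface solitons were first predicted and observed in Kerr arrays [1], where the threshold was explained as a competition between repulsion from the edge and trapping by the lattice [2]. Their two-color counterparts in quadratic media were later observed [3] and analyzed [4].

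Xu, Molina, and Kivshar [5] considered the interface between two quadratic lattices, using both a discrete and a continuous model. They found fundamental and twisted modes numerically, and observed that a jump of the phase mismatch creates a power threshold where the uniform lattice has none. Multipole interface modes were computed in Ref. [6]. These studies give neither a formula for the threshold nor a proof that it exists.

More is known for Kerr media. Interface solitons have been obtained by continuation under a nondegeneracy condition [7] and as ground states [8], and the absence of a threshold has been linked to matching band edges [9]. The force that pins a broad soliton to a lattice is exponentially small. Its exponent is known from formal asymptotics and numerics [10,11], and Jenkinson and Weinstein [12] proved an exponentially small upper bound on the pinning barrier of the cubic discrete equation. We know of no law, formal or rigorous, for the threshold at a weak interface.

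This paper has two aims. The first is to derive such a law, with its exact constant, for both models of Ref. [5]. The second is to show that the threshold is attained, to leading order, by nonlinearly stable solitons. Heuristically, a soliton of inverse width κ has power proportional to κ, feels an interface force of order δ, and is pinned by a force of order exp(−π²/κ), up to powers of κ. We prove that this balance gives the true threshold, with no hypothesis on the shape of the modes or on the nonvanishing of the pinning force.

Sections II and III present the two models and the results. Section IV excludes solitons below the threshold, Sec. V constructs stable solitons above it, and Sec. VI summarizes.

## II. DISCRETE MODEL

In autonomous form, the fundamental-frequency (FF) and second-harmonic (SH) amplitudes obey

$$
\begin{aligned}
&i\dot u_n+C_u(u_{n+1}+u_{n-1})+2\gamma u_n^*v_n=0,\\
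&i\dot v_n+C_v(v_{n+1}+v_{n-1})+\beta_nv_n+\gamma u_n^2=0 .
\end{aligned}\tag{1}
$$

Here the dot denotes d/dz, $C_u,\gamma>0$, and the mismatch is $\beta_n=\beta-\delta$ for $n\le0$ and $\beta_n=\beta$ for $n\ge1$. The power is $P=\sum(|u_n|^2+2|v_n|^2)$. Stationary modes have the form $(Ue^{ibz},Ve^{2ibz})$.

An *interface soliton* is a nonzero stationary mode of finite power, with $b$ above the FF band, whose FF amplitude reaches $\frac12\|U\|_\infty$ in one of the two guides adjacent to the interface. It may be complex, twisted, or multi-humped. The threshold $P_{\rm th}$ is the infimum of the powers of all interface solitons. Replacing 1/2 by another fraction in (0,1) changes none of our results.

For $\beta<4C_u-2|C_v|$ we shall prove that

$$
P_{\rm th}=\frac{2\pi^2C_u(4C_u-2C_v-\beta)/\gamma^2+o(1)}{\ln(1/|\delta|)},\qquad\delta\to0.\tag{2}
$$

Figure 2(b) of Ref. [5] corresponds to $C_u=1$, $C_v=0.5$, and $\beta=0$, for which the numerator tends to $6\pi^2/\gamma^2$. Staggered modes ($b<-2C_u$) follow from the substitution $(U_n,V_n,b,C_v,\beta_n)\to((-1)^nU_n,-V_n,-b,-C_v,-\beta_n)$. In this example they have the larger constant $10\pi^2/\gamma^2$.

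## III. CONTINUOUS MODEL WITH A PERIODIC POTENTIAL

The second model of Ref. [5] is

$$
\begin{aligned}
iu_z&=-\tfrac12u_{xx}-pRu-u^*v,\\
iv_z&=-\tfrac14v_{xx}-2pRv+\beta v-u^2,
\end{aligned}\tag{3}
$$

with $P=\int(|u|^2+|v|^2)\,dx$ and $p>0$. The potential is $R=1-\cos K_1x$ for $x>0$ and $R=s(1-\cos K_2x)$ for $x<0$. Interface solitons are defined as before, with the two guides replaced by the interval between their centers. Except in Sec. IV D, we take $K_1=K_2=K$ and $s=1-\delta$.

Let $b_0$ be the FF band edge at $\delta=0$. Let $\varphi>0$ be its Bloch wave, normalized by $\langle\varphi^2\rangle=1$, where $\langle\cdot\rangle$ is the mean over a period. We assume that β is large enough for $B=\beta+2b_0-\frac14\partial_x^2-2pR$ to be positive definite. The result is then

$$
P_{\rm th}=\frac{2\pi Kd/g+o(1)}{\ln(1/|1-s|)},\qquad
d=\frac1{2\langle\varphi^{-2}\rangle},\quad g=\langle\varphi^2B^{-1}\varphi^2\rangle .\tag{4}
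$$

### A. Common form and main theorem

We treat both models together on $X=\mathbb Z$ or $\mathbb R$, with unit period, guides at the integers, and the interface at $x=1/2$. Integrals over $\mathbb Z$ mean sums, $\|\cdot\|$ is the $L^2$ norm, $\tau u(x)=u(x+1)$, and χ is the indicator of $x<1/2$. After removing the phase of the FF band edge, both models become

$$
iu_z=A_\delta u-u^*v,\qquad iv_z=B_\delta v-u^2,\tag{5}
$$

with $A_\delta=A+\delta\chi\rho_1$ and $B_\delta=B+\delta\chi\rho_2$.

* In Eq. (1) we multiply $u$ by $\sqrt2\gamma$ and $v$ by $2\gamma$, so that $P$ is multiplied by $2\gamma^2$. Then $A=C_u(2-\tau-\tau^{-1})$, $B=4C_u-\beta-C_v(\tau+\tau^{-1})$, $\rho_1=0$, and $\rho_2=1$. We set $\varphi=1$ and $d=C_u$.
* In Eq. (3) we rescale $x$, so that $P$ is multiplied by $K/2\pi$. With $c_0=K^2/8\pi^2$ and $R=1+\cos2\pi x$, we have $A=b_0-c_0\partial_x^2-pR$, $B=\beta+2b_0-\frac{c_0}2\partial_x^2-2pR$, and $\rho_2=2\rho_1=2pR$. Now $d=c_0/\langle\varphi^{-2}\rangle$.

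In both cases $A\ge0$, $A\varphi=0$, and $B$ is positive definite. Put $\psi=B^{-1}\varphi^2>0$ and $g=\langle\varphi^2\psi\rangle$. The flow is global in the energy space $\mathcal H$, which is $\ell^2\times\ell^2$ or $H^1\times H^1$. It conserves $P=\|u\|^2+\|v\|^2$ and

$$
H_\delta=(u,A_\delta u)+\tfrac12(v,B_\delta v)-\mathrm{Re}\int u^2v^* .
$$

We write $H=H_0$. Stationary modes satisfy

$$
(A_\delta+\mu)U=U^*V,\qquad(B_\delta+2\mu)V=U^2,\qquad\mu>0.\tag{6}
$$

**Theorem.** *Let $P_*(\delta)=4\pi^2d/[g\ln(1/|\delta|)]$, with $P_*(0)=0$.*

*(i) As $\delta\to0$, every interface soliton has $P\ge(1-o(1))P_*(\delta)$.*

*(ii) For each $\alpha>0$ there is $P_0>0$ such that, for $|\delta|<1$ and every positive $P$ with $(1+\alpha)P_*(\delta)\le P\le P_0$, there is a nonempty compact set of interface solitons of power $P$ that is orbitally stable. That is, solutions that start near this set in $\mathcal H$ stay near it for all z.*

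Undoing the scalings gives Eqs. (2) and (4). At $\delta=0$, part (ii) shows that the uniform discrete lattice has no threshold for any $\beta<4C_u-2|C_v|$. The growth of the minimum power at large negative mismatch reported in Ref. [5] therefore does not represent a true threshold.

### B. Modes near the band edge

Below, $c$ and $C$ are positive constants independent of δ and of the mode. We write $\hat u(k)=\int ue^{-ikx}$ and let $q\in[-\pi,\pi)$ be $k$ reduced modulo $2\pi$. Fourier multipliers that depend only on $q$ commute with $A$ and $B$.

Define the *envelope* $W$ of $u$ as follows. On $\mathbb Z$ it is the piecewise linear interpolant. On $\mathbb R$ it is given by $u(x)=\varphi(x)W(\xi(x))$, where $\xi(x)=\int_0^x\varphi^{-2}/\langle\varphi^{-2}\rangle$. In both cases

$$
(u,Au)=d\|W'\|^2,\qquad\|u-\varphi W\|\le C\|W'\|.\tag{7}
$$

In particular $A\ge cq^2$. Together with $\|(1+k^2)\hat u\|\le C(\|u\|+\|Au\|)$, this gives

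$$
\|(1+k^2)(1+q^2/h^2)\hat u\|\le C\|(1+A/h^2)u\|,\qquad h\le1.\tag{8}
$$

For a function $G$ on $\mathbb R$ and a bounded periodic ρ we also have

$$
\Big|\int_X\rho G-\langle\rho\rangle\int_{\mathbb R}G\Big|\le C\|G'\|_1,\qquad
\|B^{-1}(\varphi^2G)-\psi G\|\le C\|G'\|.\tag{9}
$$

The first bound is obtained cell by cell. The second holds because $B(\psi G)-\varphi^2G$ has norm at most $C\|G'\|$ in $H^{-1}$ (in $\ell^2$ on $\mathbb Z$).

Let $Q_\kappa(x)=\kappa\sqrt{2d/g}\,\mathrm{sech}\,\kappa x$, so that $\int Q_\kappa^2=4d\kappa/g$. We use two classical facts about complex functions on $\mathbb R$.

* (F1) Minimizing sequences of $d\|F'\|^2-\frac g2\|F\|_4^4$ with $\|F\|^2=4d/g$ converge in $H^1$ to $Q_1$, up to translations and phases [13].
* (F2) A bounded sequence in $H^1$ that solves $-dF''+d\kappa^2F=g|F|^2F$, for fixed $\kappa>0$, up to $o(1)$ in $H^{-1}$ has a subsequence that is a finite sum of mutually receding copies of $Q_\kappa$ with constant phases, up to $o(1)$ in $H^1$ [14].

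The following lemma is the usual band-edge reduction (compare Ref. [15]).

**Lemma 1.** *(a) Let $E(P)$ be the infimum of $H$ at power $P$, and let $\kappa=gP/4d\to0$. Then $-E(P)\asymp\kappa^3$. States of power $P$ with $H\le E(P)+o(\kappa^3)$ have $(u,Au)=O(\kappa^3)$ and, for some θ and $x_0$,*

$$
u=e^{i\theta}\varphi Q_\kappa(\cdot-x_0)+o(\kappa^{1/2}),\qquad
v=e^{2i\theta}\psi Q_\kappa^2(\cdot-x_0)+o(\kappa^{3/2})
$$

*in $L^2$. The error in $u$ is $o(\kappa)$ in $L^\infty$.*

*(b) Consider solutions of Eq. (6) with $m=\|U\|_\infty\to0$, $\delta\to0$, $\delta\rho_1=o(m^2)$, $\mu=O(m^2)$, and $\|U\|^2=O(m)$. Put $\kappa=\sqrt{\mu/d}$. Along a subsequence, $\kappa/m$ has a positive limit and, in $L^2$,*

$$
U=\sum_{j=1}^Je^{i\theta_j}\varphi Q_\kappa(\cdot-x_j)+o(m^{1/2}),\qquad
\|U\|^2=(4d/g+o(1))J\kappa,\quad J\ge1 .
$$

*Proof.* (a) Completing the square gives

$$
H=d\|W'\|^2-\tfrac12(u^2,B^{-1}u^2)+\tfrac12\|B^{1/2}(v-B^{-1}u^2)\|^2 .
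$$

Since $\|u\|_4^4\le CP^{3/2}\|W'\|$, the condition $H\le0$ implies $\|W'\|^2+\|v\|^2=O(\kappa^3)$. Write $W(x)=\kappa F(\kappa x)$. Then $F$ is bounded in $H^1$ and $\|F\|^2\to4d/g$. By Eqs. (7) and (9), the first two terms of $H$ equal $\kappa^3[d\|F'\|^2-\frac g2\|F\|_4^4+o(1)]$. Comparison with the trial state $F\approx Q_1$, $v=B^{-1}u^2$ shows that $F$ is minimizing and that the last term is $o(\kappa^3)$. Now apply (F1).

(b) Write $W(x)=mF(mx)$. By Eq. (6), $F$ is bounded in $H^1$, and Eq. (9) gives $V=\psi W^2+o(m^{3/2})$ in $L^2$. Test the FF equation with $\varphi\,mZ(m\xi(x))$, where $Z\in H^1$ and $\xi(x)=x$ on $\mathbb Z$. This yields

$$
-dF''+(\mu/m^2)F-g|F|^2F\to0\quad\text{in }H^{-1}.
$$

As $\|F\|_\infty\ge c$, suitable translates have a nonzero weak limit. The limit of $\mu/m^2$ is positive, because $-dF''=g|F|^2F$ has no nonzero $H^1$ solution. Now apply (F2). ∎

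## IV. THRESHOLD POWER

We prove part (i). Let $(U,V)$ be an interface soliton with $P$ and $|\delta|\neq0$ small, and let $m=\|U\|_\infty$.

### A. Force balance

Equation (6) gives $(U,AU)\le C(1+m)P$, hence $m^2\le CP$. The kernel of $(B_\delta+2\mu)^{-1}$ decays exponentially, uniformly in μ and small δ. Therefore $\|V\|_\infty\le Cm^2$ and $\|V\|\le Cm\|U\|$.

Set $h^2=m^2+|\delta|\,\|\rho_1\|_\infty$. The FF equation gives $\mu\le Ch^2$ and $|AU|\le Ch^2|U|$. The second derivative (or second difference) of $W$ is thus $O(h^2m)$, and so $|W'|\le Chm$. The definition of an interface soliton then implies that $W_0=W(0)$ satisfies $|W_0|\ge cm$. Moreover,

$$
|U-\varphi W_0|\le Chm(1+|x|),\qquad|V-\psi W_0^2|\le C(h+|\delta|)m^2(1+|x|).\tag{10}
$$

For the second bound, apply the kernel estimate to

$$
(B_\delta+2\mu)(V-\psi W_0^2)=U^2-\varphi^2W_0^2-(\delta\chi\rho_2+2\mu)\psi W_0^2 .
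$$

Let $D=\sum_{j\ge1}c_j(\tau^j-\tau^{-j})$, with real, rapidly decaying $c_j$ and $\sum jc_j=1/2$. This operator is skew-adjoint and commutes with $A$ and $B$. Pair Eqs. (6) with $DU$ and $\frac12DV$, add them, and take the real part. The result is the exact identity

$$
\delta\,\mathcal F=\mathrm{Re}\int V^*\big[U\,DU-\tfrac12D(U^2)\big],\tag{11}
$$

where

$$
\mathcal F=\sum_jc_j\,\mathrm{Re}\int_{1/2-j}^{1/2}\big(\rho_1U^*\tau^jU+\tfrac12\rho_2V^*\tau^jV\big).
$$

The left side of Eq. (11) is the interface force and the right side is the lattice force. By Eq. (10),

$$
\mathcal F=\big[\tfrac12\langle\rho_1\varphi^2\rangle|W_0|^2+\tfrac14\langle\rho_2\psi^2\rangle|W_0|^4\big](1+o(1)).
$$

Thus $|\delta\mathcal F|\ge c\sigma m^4$, where $\sigma=|\delta|$ on $\mathbb Z$ and $\sigma=|\delta|/m^2$ on $\mathbb R$.

First take $D=(\tau-\tau^{-1})/2$. The bracket in Eq. (11) is then $DU\cdot[U-\frac12(\tau U+\tau^{-1}U)]$. Since $A\ge cq^2$, the right side is at most $Cm^2h^3\|U\|^2$ in modulus. On $\mathbb R$ this gives $|\delta|\le Ch^3P$, so that $h\asymp m$ in both models.

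Put $M=\|U\|^2/m$, which measures the number of humps. Using also $m^2\le C\|W\|\|W'\|$, we obtain

$$
M\ge c,\qquad mM\le P,\qquad|\delta|\le\sigma\le Cm^2M.\tag{12}
$$

### B. Decay in the Brillouin zone

The step destroys the analyticity of the mode, so we use an exponential weight with a cap. For $y\ge0$ let

$$
\omega=\min\{e^{y|q|/m},\Lambda\},\qquad\Lambda=M^{1/2}/\sigma\ge1 .
$$

This weight satisfies $\omega(k+l)\le\omega(k)\omega(l)$. Define

$$
\begin{aligned}
N(y)&=m^{-1/2}\|\omega\hat U\|+m^{-1}\|\omega\hat U\|_1,\\
S(y)&=m^{-1/2}\|(1+k^2)(1+q^2/m^2)\,\omega\hat U\|.
\end{aligned}
$$

Then $N(y)\ge cM^{1/2}$, and Eq. (8) gives $N(0)\le CS(0)\le CM^{1/2}$.

Move the δ terms in Eq. (6) to the right side and bound their weight by Λ. Estimate the quadratic terms by Young's inequality. Since ω commutes with $A$ and $B$, we obtain

$$
\begin{aligned}
\|\omega\hat V\|&\le Cm^{3/2}(N^2+M)\le Cm^{3/2}N^2,\\
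\|\omega\widehat{AU}\|&\le Cm^{5/2}(N+N^3+M).
\end{aligned}\tag{13}
$$

Hence $S\le CN^3$ by Eq. (8).

For $L\ge1$, let $N_L(y)$ be the contribution to $N(y)$ from $|q|\le Lm$. By the Cauchy–Schwarz inequality the remaining part is at most $CL^{-3/2}S$, so

$$
N\le N_L+CL^{-3/2}N^3 .
$$

Both $N$ and $N_L$ are continuous and nondecreasing in $y$. A continuity argument therefore gives, for a suitable constant $C_1$,

$$
N(0),\,N_L(y)\le N_*\ \text{ and }\ L^{3/2}\ge C_1N_*^2\quad\Longrightarrow\quad N(y)\le2N_*.\tag{14}
$$

Now fix $\eta\in(0,1)$. Choose $D$ with a smooth, odd, periodic symbol $i\zeta(k)$ such that $\zeta=q$ for $|q|\le\pi-\eta$. In Fourier space, the right side of Eq. (11) is an integral of $\hat U(k)\hat U(l)\hat V^*(k+l)$ against $\zeta(k)+\zeta(l)-\zeta(k+l)$.

Let $q_1,q_2,q_3$ be the reductions of $k$, $l$, and $k+l$. The last factor vanishes unless $\sum|q_i|\ge2(\pi-\eta)$. Each $|q_i|$ is at most the sum of the other two, so on this set any two of them add up to at least $\pi-\eta$. This has two consequences:

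* the product of the three weights is at least $\min\{\Lambda,e^{y(\pi-\eta)/m}\}^2$;
* $\max(|q_1|,|q_2|)\ge1$.

The FF factor with $|q|\ge1$ has weighted $L^2$ norm at most $m^{5/2}S$. Bound the other FF factor in $L^1$ and the SH factor by Eq. (13). Dividing Eq. (11) by $m^4$, we find

$$
\sigma\le C\,mN(y)^6\big[\sigma^2/M+e^{-2y(\pi-\eta)/m}\big].\tag{15}
$$

### C. The sharp constant

It suffices to consider a sequence with $\delta\to0$ and $P\le P_*(\delta)$. We use Eq. (15) twice.

First take $N_*=CM^{1/2}\ge eN(0)$, $L\asymp M^{2/3}$, and $y=1/L$. Then $N_L(y)\le eN(0)$, and Eq. (14) gives $N(y)\le CM^{1/2}$. By Eq. (12), the first term in Eq. (15) is at most $CP^3\sigma$ and can be absorbed on the left. Since $1/m\ge M/P$,

$$
|\delta|\le CM^2\exp(-cM^{1/3}/P).
$$

Thus $M^{1/3}\le CP\ln(1/|\delta|)$, and $M$ is bounded.

Lemma 1(b) now applies. Pass to a subsequence, let $r=\lim\kappa/m$, and fix $y<\pi/(2r)$. The transform of $\varphi Q_\kappa$ is a sum of copies of $\hat Q_\kappa(k-2\pi j)$. On $\mathbb R$ their coefficients are the rapidly decaying Fourier coefficients of φ. On $\mathbb Z$ the sum is Poisson's, restricted to one period. We have

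$$
|\hat Q_\kappa(k)|\le Ce^{-\pi|k|/2\kappa},\qquad|q|\le|k-2\pi j|.
$$

Hence the $J$ solitons in Lemma 1(b) contribute a bounded amount to $N(y)$.

The remainder is $o(m^{1/2})$ in $L^2$ and is bounded in the norm $S(0)$. By interpolation it contributes $o(1)$ to $N(0)$, and so it contributes $e^{yL}o(1)$ to $N_L(y)$. Therefore $\limsup N_L(y)$ has a bound independent of $L$. Taking $L$ large but fixed in Eq. (14) shows that $N(y)$ is bounded.

Equation (15) now gives $|\delta|\le e^{-2y(\pi-\eta)/m}$ for small δ. Letting $y\to\pi/(2r)$ and $\eta\to0$, we obtain

$$
\liminf\kappa\ln(1/|\delta|)\ge\pi^2 .
$$

Since $P\ge(4d/g+o(1))\kappa$, part (i) follows. ∎

### D. Finite jumps

The next result confirms the observation of Ref. [5] without assuming a weak interface. Its second part is a rigorous two-color version of the band-edge condition of Ref. [9].

**Proposition.** *Interface solitons have powers bounded away from zero in each of the following cases.*

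*(a) Model (1) with $C_v>0$, $\delta\ne0$, and $\max\beta_n\ne4C_u-2C_v$, for modes with $b$ and $2b$ above the FF and SH bands of both lattices.*

*(b) Model (3) with any $s,K_1,K_2,\beta$ for which the two FF band edges differ, for modes with $b$ above both edges.*

*Proof.* (a) If $\max\beta_n>4C_u-2C_v$, then μ is bounded away from zero, while $\mu\le\|V\|_\infty\le P^{1/2}$.

Otherwise $B_\delta$ is positive definite and $\psi_\delta=B_\delta^{-1}1$ is a positive sequence. Repeat Sec. IV A with $\psi_\delta$ in place of ψ, with constants now depending on δ. The central difference gives $\mathcal F=\frac14\psi_\delta(0)\psi_\delta(1)|W_0|^4+O(m^5)$. Equation (11) then gives $|\delta|\le CmP\le CP^{3/2}$.

(b) Measure μ from the higher edge. Each lattice potential is even about the interface, so Neumann bracketing shows that the shifted FF operator is nonnegative. If $P\to0$, then $m\to0$ as before, and

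$$
\mu\le\|V\|_\infty\le C(\|V\|+\|U^2\|)\to0 .
$$

A subsequence of $U/m$ converges locally to a nonzero bounded solution $Y$ of the linear FF equation at the higher edge. On the side with that edge, $Y$ is a multiple of the even Bloch wave, so $Y'=0$ at the interface. On the other side $Y$ decays. Its even reflection is then an eigenfunction of a periodic operator below the spectrum, which is impossible. ∎

## V. EXISTENCE AND STABILITY

We prove part (ii). Fix α, take $P$ small, and set

$$
\kappa=gP/4d,\qquad\varepsilon=e^{-(1+\alpha)\pi^2/\kappa}.
$$

The hypothesis $P\ge(1+\alpha)P_*$ says exactly that $|\delta|\le\varepsilon$. We call a quantity *negligible* if it is $O(e^{-c/\kappa})$.

Let Ω be the set of states $w=(u,v)$ of power $P$ with $H(w)\le E(P)+\varepsilon$. Define

$$
[u]_n=\frac1{2\pi}\int_{-\pi}^{\pi}\hat u(k)e^{ikn}\,dk ,
$$

which is simply $u_n$ in the discrete model.

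### A. The pinning barrier

**Lemma 2.** *For each $w\in\Omega$, the sequence $|[u]_n|$ has its maximum at a single site $n(w)$, and this maximum exceeds all other values by at least $c\kappa^3$. In Lemma 1(a) one may take $x_0=n(w)$.*

Thus $n(w)$ is locally constant on Ω, and moving the beam by one guide costs more energy than ε. The proof replaces the Fourier transforms by their moduli, a device used to prove the symmetry of ground states in Ref. [16]. Here we need a version with exponential accuracy. The last step adapts the Fourier analysis of linearity testing [17].

*Step 1: removing the phases.* Write $\hat u=f_1a_1$ and $\hat v=f_2a_2$, with $f_j\ge0$ and $|a_j|=1$. Let $w^\sharp=(u^\sharp,v^\sharp)$ have transforms $(f_1,f_2)$. It has power $P$, and

$$
\begin{aligned}
H(w)-H(w^\sharp)={}&\frac1{8\pi^2}\iint f_1(k)f_1(l)f_2(k+l)\,|a_1(k)a_1(l)-a_2(k+l)|^2\,dk\,dl\\
&+\frac p{4\pi}\sum_{j=1,2}\int f_j(k)f_j(k+2\pi)\,|a_j(k)-a_j(k+2\pi)|^2\,dk .
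\end{aligned}\tag{16}
$$

The second line is absent on $\mathbb Z$. Hence $w^\sharp\in\Omega$, and each term in Eq. (16) is at most ε.

The functional $H(\sqrt P\,w/\|w\|)$ is bounded below by $E(P)$. Its Hessian is $O(\kappa^{-C})$ on the ball of radius $c\sqrt P$ about $w^\sharp$ in $\mathcal H$. Its gradient at $w^\sharp$ is therefore $O(\kappa^{-C}\sqrt\varepsilon)$. In other words, $w^\sharp$ solves Eq. (6) with $\delta=0$, up to an error of this size in $\mathcal H^*$. The multiplier satisfies

$$
\mu P=-H(w^\sharp)+\tfrac12\mathrm{Re}\int(u^\sharp)^2(v^\sharp)^*\asymp\kappa^3,\tag{17}
$$

so $\mu\asymp\kappa^2$.

*Step 2: a lower bound across the Brillouin zone.* In Fourier space, $(A+\mu)^{-1}$ and $(B+2\mu)^{-1}$ have nonnegative entries. For $|k|\le4$, their diagonal entries are at least $c/(\kappa^2+k^2)$ and $c$, respectively.

On $\mathbb Z$ this is explicit. On $\mathbb R$, at each fixed $q$, the operators being inverted are positive definite Jacobi matrices with negative off-diagonal entries, so their inverses are nonnegative. The diagonal bounds follow from the Cauchy–Schwarz inequality with the trial functions $e^{ikx}\varphi$ and $e^{ikx}$. For example, the first bound is $\langle\varphi\rangle^2/(\mu+c_0k^2)$.

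Put $\tilde f_1(t)=f_1(\kappa t)$ and $\tilde f_2(t)=f_2(\kappa t)/\kappa$. Keeping only the window $|t'-t/2|\le1/2$ in the convolutions, we obtain, for $|\kappa t|\le4$,

$$
\begin{aligned}
\tilde f_1(t)&\ge\frac c{1+t^2}\int\tilde f_1(t'-t)\tilde f_2(t')\,dt'-\mathcal E(t),\\
\tilde f_2(t)&\ge c\int\tilde f_1(t-t')\tilde f_1(t')\,dt'-\mathcal E(t),
\end{aligned}\tag{18}
$$

where $\mathcal E\ge0$ and $\|\mathcal E\|\le\kappa^{-C}\sqrt\varepsilon$.

Call a pair $(T,\lambda)$ *good* if $\|(\lambda-\tilde f_j)_+\|_{L^2(-T,T)}\le\lambda/4$ for $j=1,2$. For a good pair, both integrals in Eq. (18) are at least $\lambda^2/2$ when $|t|\le2T-1$. Hence

$$
\tilde f_j\ge\lambda'-\mathcal E\quad\text{for }|t|\le T',\qquad T'=2T-1,\quad\lambda'=c\lambda^2/T^2,\tag{19}
$$

provided $\kappa T'\le4$. The pair $(T',\lambda')$ is again good if $\|\mathcal E\|\le\lambda'/4$.

Apply Lemma 1(a) to $w^\sharp$. It shows that $\tilde f_1$ and $\tilde f_2$ converge in $L^2_{\rm loc}$ to positive multiples of $\mathrm{sech}(\pi t/2)$ and $t/\sinh(\pi t/2)$. So $(T_0,ce^{-\pi T_0/2})$ is good for small κ, uniformly for $T_0$ in bounded sets.

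Fix a large $T_*$. Choose $T_0-1\in[T_*,2T_*)$ and an integer $\ell$ such that the $\ell$th iterate is $T_\ell=1+2^\ell(T_0-1)=1+\pi/\kappa$. The recursion for λ gives

$$
\ln\frac1{\lambda_\ell}\le2^\ell\Big(\frac{\pi T_0}2+C\ln T_0\Big)\le\Big(1+\frac\alpha2\Big)\frac{\pi^2}{2\kappa},
$$

if $T_*$ is large enough in terms of α. Thus $\|\mathcal E\|/\lambda_\ell$ is negligible. Since the $\lambda_j$ decrease, every step of the iteration is valid.

Use Eq. (19) at the last and first steps, together with Chebyshev's inequality. Outside a set of negligible measure,

$$
f_1,f_2\ge\kappa\lambda_\ell/2\quad(|k|\le\pi+\kappa),\qquad f_1\ge c\quad(|k|\le\kappa).\tag{20}
$$

*Step 3: the phase is linear.* The ratio $\varepsilon/\lambda_\ell^2$ is negligible. Equations (16) and (20) therefore show that

$$
\int_{-\kappa}^{\kappa}dl\int_{-\pi}^{\pi}dk\,|a_1(k)a_1(l)-a_2(k+l)|^2\tag{21}
$$

is negligible. On $\mathbb R$, the second line of Eq. (16) lets us replace $a_2$ here by the periodic extension of its restriction to $[-\pi,\pi)$, with a negligible error.

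Expand $a_j=\sum_na_{j,n}e^{-ink}$ on this interval. By Parseval's identity, expression (21) equals

$$
2\pi\sum_n\int_{-\kappa}^{\kappa}|a_{1,n}a_1(l)-a_{2,n}e^{-inl}|^2\,dl .
$$

Let $\Delta_n$ be the distance in $L^2(-\kappa,\kappa)$ from $a_1$ to the multiples of $e^{-inl}$. Then $\sum|a_{1,n}|^2\Delta_n^2$ is negligible, while $\sum|a_{1,n}|^2=1$. So $\Delta_{n_0}$ is negligible for some $n_0$.

For $n\ne n_0$, the squared distance from $e^{-in_0l}$ to the multiples of $e^{-inl}$ is

$$
2\kappa\big[1-\mathrm{sinc}^2\big((n-n_0)\kappa\big)\big]\ge c\kappa^3 .
$$

Hence $\Delta_n\ge c\kappa^{3/2}$, and $\sum_{n\ne n_0}|a_{1,n}|^2$ is negligible. Up to a negligible error, uniform in $n$,

$$
|[u]_n|=\frac1{2\pi}\Big|\int_{-\pi}^{\pi}f_1(k)e^{i(n-n_0)k}\,dk\Big|.
$$

For every nonzero integer $j$ and every θ, Eq. (20) gives $\int f_1[1-\cos(jk-\theta)]\,dk\ge c\kappa^3$. This proves the first claim, with $n(w)=n_0$.

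Finally, let $u_1$ be the error in $u$ in Lemma 1(a). It satisfies $\|u_1\|=o(\kappa^{1/2})$ and $\|q\hat u_1\|=O(\kappa^{3/2})$, so $\hat u_1$ is $o(\kappa)$ in $L^1(-\pi,\pi)$. Thus $|[u]_n|=\langle\varphi\rangle Q_\kappa(n-x_0)+o(\kappa)$, and $n(w)-x_0=o(1/\kappa)$. ∎

### B. Stable interface solitons

For states of power $P$ we have $|H_\delta-H|\le C|\delta|P\le\varepsilon/4$. Let

$$
\Omega_0=\{w\in\Omega:n(w)=0\},\qquad I=\inf_{\Omega_0}H_\delta .
$$

Translating almost minimizers of $H$ shows that $I\le E(P)+\varepsilon/4$.

Let $w_j=(u_j,v_j)\in\Omega_0$ be any minimizing sequence. Eventually $H(w_j)\le E(P)+3\varepsilon/4$. By Lemma 2, $\Omega_0$ then contains a neighborhood of $w_j$ on the power sphere, with radius independent of $j$. The gradient argument of Step 1 shows that $w_j$ solves Eq. (6) with an error tending to zero. As in Eq. (17), the multipliers satisfy $\mu_j\asymp\kappa^2$.

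Pass to a subsequence with $\mu_j\to\mu$ and $w_j\rightharpoonup(U,V)$. The limit solves Eq. (6). Put $\tilde u=u_j-U$ and $\tilde v=v_j-V$. Products of these with $U$ or $V$ tend to zero in $L^2$. Hence, as $j\to\infty$,

$$
(A_\delta+\mu)\tilde u=\tilde u^*\tilde v+o(1),\qquad(B_\delta+2\mu)\tilde v=\tilde u^2+o(1)
$$

in the dual energy norm. Since $A_\delta+\mu\ge c\kappa^2$, it follows that

$$
c\kappa^2\|\tilde u\|\le\|\tilde u\|_\infty^2\|\tilde u\|+o(1).
$$

By Lemmas 1(a) and 2, we may assume that $u_j$ and $U$ are close in $L^\infty$ to the same function $e^{i\theta}\varphi Q_\kappa$. So $\|\tilde u\|_\infty/\kappa$ is as small as we wish if $P_0$ is small. Therefore $w_j\to(U,V)$ in $\mathcal H$.

The set $\mathcal M$ of minimizers is thus nonempty and compact. Its elements solve Eq. (6) with $\mu>0$. They are close to $e^{i\theta}\varphi Q_\kappa$ in $L^\infty$, so they are interface solitons.

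Stability follows by the argument of Ref. [13]. Consider solutions whose initial data tend to $\mathcal M$, and normalize them to power $P$. By the conservation laws, their values of $H_\delta$ tend to $I$, uniformly in $z$. They consequently stay in Ω, and by Lemma 2 the index $n(w)$ stays zero. Evaluated at any sequence of distances $z_j$, they form a minimizing sequence in $\Omega_0$, which approaches $\mathcal M$. This proves part (ii). ∎

The same argument applies to nonstationary beams. Any input of power $P$ with $H_\delta\le E(P)+\varepsilon/2$ keeps its index $n(w)$ for all $z$. In the discrete model this means that its brightest FF guide never changes.

## VI. CONCLUSIONS

We have shown that the threshold of two-color interface solitons vanishes only as the inverse logarithm of the interface strength. Asymptotically, halving the threshold requires squaring the small jump δ. The discrete and continuous models obey the same law, with the constants given in Eqs. (2) and (4). The lower bound covers all interface solitons in the semi-infinite gap, including twisted and multi-humped ones, and it is attained to leading order by nonlinearly stable solitons.

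The law is asymptotic, and we have not estimated its rate of convergence. It does not cover the resonance at which $B$ ceases to be positive definite, or lattices with unequal periods. For the latter we proved only that the threshold is positive when the FF band edges differ. The stability and splitting of twisted modes reported in Ref. [5] are not addressed here.
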